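# The Câmara–Partington kernel theorem by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Câmara and Partington described the kernel of a Toeplitz operator with a possibly unbounded $2\times2$ symbol $G$ in terms of an arbitrary left-invertible solution of $Gf=g$. We prove their theorem in a few lines, using only the inverse of a $2\times 2$ matrix and the product rule for determinants. The proof shows that two of the conditions in the theorem are redundant and that $\det G$ need not be invertible. We also give a short derivation of their main structural results on scalar-type kernels, without the corona hypothesis.

## 1. The theorem

Let $\mathcal F$ be the ring of complex functions on $\mathbb R$, modulo equality almost everywhere. Let $H_p^\pm$ be the Hardy spaces of the upper and lower half-planes, and put $X_\pm=(H_2^\pm)^2$. For $G\in\mathcal F^{2\times2}$, the Toeplitz operator $T_G\varphi=P^+(G\varphi)$ is defined on those $\varphi\in X_+$ with $G\varphi\in (L_2)^2$. Here $P^+$ is the orthogonal projection of $(L_2)^2=X_+\oplus X_-$ onto $X_+$. Thus
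$$\ker T_G=\{\varphi\in X_+:\ G\varphi\in X_-\}.$$
Throughout, we write
$$d=\det G,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The following is the main theorem of [CP], with its original hypotheses and conclusion.

**Theorem 1** (Câmara–Partington [CP, Theorem 3.1]). *Suppose that $d$ is invertible in $\mathcal F$, and that $f,g,\tilde f,\tilde g\in\mathcal F^2$ satisfy*
$$Gf=g,\qquad \tilde f^Tf=\tilde g^Tg=1.$$
*Put $c=\tilde g^TGJ\tilde f$, and define*
$$
\begin{aligned}
\mathcal S&=(d\,f^TX_+)\cap(g^TX_-),\\
\mathcal H_+^s&=\{\psi\in X_+:\ (\tilde f^T\psi)f+(s/d)J\tilde f\in X_+\},\\
\mathcal H_-^s&=\{\psi\in X_-:\ (\tilde g^T\psi)g+sJ\tilde g\in X_-\}.
\end{aligned}
$$
*Then $\varphi\in\ker T_G$ if and only if*
$$\varphi=\Lambda f+(s/d)J\tilde f\tag{1}$$
*for some $\Lambda,s\in\mathcal F$ such that*
$$s\in\mathcal S,\qquad \mathcal H^s_\pm\neq\emptyset,\qquad \Lambda\in\tilde f^T\mathcal H_+^s,\qquad \Lambda+cs/d\in\tilde g^T\mathcal H_-^s.\tag{2}$$

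### Previous work

The only earlier proof I know is the one in [CP]. For necessity, it twice deduces from a vanishing determinant that two vectors are proportional, and then identifies the unknown factors by elimination. Sufficiency is a separate computation. It depends on an auxiliary result [CP, Lemma 3.2], which is proved by a third proportionality argument.

Two ingredients below are known. The identity $\det(Gf\ \ G\varphi)=d\det(f\ \ \varphi)$ is also the starting point of [CP]. Completing a left-invertible column to a matrix of determinant one is standard in factorization theory; see [CDKS, §3], and [CRS, §2] for commutative rings. In factorization theory the completion is chosen analytic, so that it preserves the Hardy space. Here it serves only as a system of coordinates, and no analyticity is needed.

### What is new

1. **A simpler proof of Theorem 1** (§2). We compute the coordinates of $\varphi$ and $G\varphi$ for an arbitrary $\varphi$, before imposing any Hardy space condition. Both implications can then be read off from the definitions. This removes the auxiliary lemma, all three proportionality arguments, and the separate computation for the converse.
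2. **A sharper statement** (§3). The first two conditions in (2) are equivalent to each other and can both be omitted. After a change of parameter, no hypothesis on $d$ is needed.
3. **Simpler and stronger consequences** (§4). The corona hypothesis in [CP, Theorem 3.13] is replaced by a lower bound on the real line. Every nonzero scalar-type kernel with $d$ invertible is written as a bounded vector times a scalar Toeplitz kernel with an explicit unimodular symbol.

Section 2 is the whole proof of Theorem 1. It uses nothing from the later sections or the references.

## 2. Proof of Theorem 1

Write $[x,y]=x_1y_2-x_2y_1=x^TJ^{-1}y$. The product rule for determinants gives $[Gx,Gy]=d\,[x,y]$.

If $\tilde v^Tv=1$, the matrix with columns $v$ and $J\tilde v$ has determinant one, so
$$\begin{pmatrix}v_1&-\tilde v_2\\ v_2&\tilde v_1\end{pmatrix}^{-1}=\begin{pmatrix}\tilde v_1&\tilde v_2\\-v_2&v_1\end{pmatrix}.$$
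This is Cramer's rule:
$$x=av+bJ\tilde v\quad\Longleftrightarrow\quad a=\tilde v^Tx\ \text{ and }\ b=[v,x].\tag{3}$$

**Proof.** By (3) with $v=f$, every $\varphi\in\mathcal F^2$ has the form (1) for exactly one pair $(\Lambda,s)$, namely
$$\Lambda=\tilde f^T\varphi,\qquad s=d\,[f,\varphi]=[g,G\varphi].$$
Put $\mu=\Lambda+cs/d$. Multiplying (1) by $\tilde g^TG$ gives $\tilde g^TG\varphi=\mu$. Hence, by (3) with $v=g$,
$$G\varphi=\mu g+sJ\tilde g.\tag{4}$$

If (2) holds, then $\Lambda=\tilde f^T\psi_+$ and $\mu=\tilde g^T\psi_-$ for some $\psi_\pm\in\mathcal H^s_\pm$. By (1) and (4), the conditions defining $\mathcal H_\pm^s$ then say that $\varphi\in X_+$ and $G\varphi\in X_-$.

Conversely, if $\varphi\in X_+$ and $G\varphi\in X_-$, then (1) and (4) say that $\varphi\in\mathcal H_+^s$ and $G\varphi\in\mathcal H_-^s$. Also $s=d\,f^T(J^{-1}\varphi)=g^T(J^{-1}G\varphi)\in\mathcal S$. So (2) holds. ∎

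## 3. What the proof also gives

**Uniqueness.** The pair $(\Lambda,s)$ is determined by $\varphi$. In particular, $\varphi\in\mathcal Ff$ if and only if $s=0$. Therefore
$$\ker T_G\cap\mathcal Ff=\big(\tilde f^T\mathcal H_+^0\cap\tilde g^T\mathcal H_-^0\big)f,$$
and
$$\mathcal S=\{0\}\quad\Longrightarrow\quad\ker T_G\subset\mathcal Ff.\tag{5}$$
These two statements give Corollaries 3.4 and 3.5 and Theorem 3.10 of [CP].

**Redundant conditions.** The definitions of $\mathcal H^s_\pm$ make sense for every $s\in\mathcal F$, and
$$s\in\mathcal S\quad\Longleftrightarrow\quad \mathcal H_+^s\ne\emptyset\ \text{ and }\ \mathcal H_-^s\neq\emptyset .$$
Indeed, if $\psi\in\mathcal H_-^s$, then $x=(\tilde g^T\psi)g+sJ\tilde g$ lies in $X_-$, and $[g,x]=s$ by (3). Conversely, by (3), any $x\in X_-$ with $[g,x]=s$ lies in $\mathcal H_-^s$. Since $J^{-1}X_-=X_-$, the set $\mathcal H_-^s$ is nonempty exactly when $s\in g^TX_-$. In the same way, $\mathcal H_+^s$ is nonempty exactly when $s/d\in f^TX_+$.

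The last two conditions in (2) force both sets to be nonempty, so the first two can be omitted.

**Singular symbols.** Division by $d$ occurs only because the parameter is $s$ rather than $t=s/d$. Let $d$ be arbitrary, and keep the other hypotheses. By (3), every $\varphi$ is uniquely of the form $\Lambda f+tJ\tilde f$. Then $\tilde g^TG\varphi=\Lambda+ct$ and $[g,G\varphi]=dt$, so
$$G\varphi=(\Lambda+ct)g+dt\,J\tilde g.$$
Put $\mathcal E^t=\{\psi\in X_+:(\tilde f^T\psi)f+tJ\tilde f\in X_+\}$. The last two paragraphs of the proof, with $t$ in place of $s/d$, give
$$\ker T_G=\{\Lambda f+tJ\tilde f:\ t\in\mathcal F,\ \ \Lambda\in\tilde f^T\mathcal E^t,\ \ \Lambda+ct\in\tilde g^T\mathcal H_-^{dt}\}.$$
This argument uses no property of $X_\pm$. It describes $\{\varphi\in X_+:G\varphi\in X_-\}$ for arbitrary subsets $X_\pm\subset R^2$, over any commutative ring $R$ with identity.

## 4. Scalar-type kernels

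A kernel is of *scalar type* if it is a space of scalar functions times one fixed vector function. Two structural results about such kernels, [CP, Theorems 3.13 and 3.16], are proved there by computing $\mathcal H_\pm^0$ entry by entry. We replace those computations by one duality argument.

Write $|x|$ for the Euclidean norm, and $K_\theta=\ker T_{\bar\theta}$ for the model space of an inner function $\theta$. The *inner divisor* of a nonzero vector in $(H_p^+)^2$ is the greatest common divisor of the inner factors of its nonzero entries. We use three classical facts; see [K], [N].

* **(F1)** $H_2^-=\overline{H_2^+}=(H_2^+)^\perp$, where the bar is complex conjugation. Thus $v\in L_2$ lies in $H_2^+$ if and only if $\int vh=0$ for all $h\in H_2^+$.
* **(F2)** (Beurling–Lax.) If $0\ne f\in(H_\infty^+)^2$ has inner divisor $\alpha$, then the closure of $f^TX_+$ is $\alpha H_2^+$.
* **(F3)** A nonzero Hardy space function is nonzero almost everywhere. If $\rho\in L_2$ and $\rho\ge|h|$ for some nonzero $h\in H_2^+$, then $\rho=|w|$ for an outer function $w\in H_2^+$. Moreover, $h/w\in H_\infty^+$ for every such $h$.

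**Proposition 2.** *Let $G\in\mathcal F^{2\times2}$. Let $f$ and $\bar g$ be nonzero vectors in $(H_\infty^+)^2$, with inner divisors $\alpha$ and $\beta$. Suppose that $Gf=ug$ for some unimodular $u\in L_\infty$, and that*
$$\operatorname*{ess\,inf}_{\mathbb R}\,(|f|+|g|)>0.\tag{6}$$
*Then*
$$\ker T_G\cap\mathcal Ff=\bar\alpha f\cdot\ker T_{u\bar\alpha\bar\beta}.$$

**Proof.** We have $\Lambda f\in\ker T_G$ if and only if $\Lambda f\in X_+$ and $u\Lambda g\in X_-$. By (6), these conditions force $\Lambda\in L_2$. For $\Lambda\in L_2$, (F1) and (F2) give
$$\Lambda f\in X_+\iff\int\Lambda h=0\ \text{ for all }h\in f^TX_+\iff\alpha\Lambda\in H_2^+.$$
The same equivalence, applied to $\overline{u\Lambda}$ and $\bar g$, gives
$$u\Lambda g\in X_-\iff u\bar\beta\Lambda\in H_2^-.$$
Together the two conditions say that $\alpha\Lambda\in\ker T_{u\bar\alpha\bar\beta}$. ∎

**Corollary 3.** *Let $d=d_-/d_+$, where $d_\pm$ is invertible in $H_\infty^\pm$. Suppose that $f,\bar g\in(H_\infty^+)^2$ satisfy $Gf=g$ and (6). Then*
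$$\ker T_G=\bar\alpha f\cdot K_{\alpha\beta},$$
*where $\alpha$ and $\beta$ are the inner divisors of $f$ and $\bar g$.*

**Proof.** Both $f$ and $g$ are nonzero, by (6) and the invertibility of $G$. By (F3), each has an entry that is invertible in $\mathcal F$, so both are left invertible. If $s\in\mathcal S$, then $s/d_-\in H_2^+\cap H_2^-=\{0\}$. Now apply (5) and Proposition 2 with $u=1$. ∎

Theorem 3.13 of [CP] reaches this conclusion under a corona hypothesis: the outer factors $o_1,o_2$ of the entries of $f$ must satisfy $\inf_{\operatorname{Im}z>0}(|o_1(z)|+|o_2(z)|)>0$, and likewise for $\bar g$. Taking boundary values shows that this implies (6).

The converse fails, even for bounded symbols. Let $o_1$ be the outer function with modulus $x$ on $(0,1)$ and modulus $1$ elsewhere. Let $o_2$ be outer with $|o_2(x)|=|o_1(-x)|$. For $0<y<1$,
$$\log|o_j(iy)|=\frac1\pi\int_0^1\frac{y\log x}{x^2+y^2}\,dx\le\frac14\log y ,$$
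so $(o_1,o_2)$ is not a corona pair. For an inner function $\theta$, put
$$f=\theta\,(o_1,o_2)^T,\qquad g=(\bar o_1,\bar o_2)^T,\qquad \tilde f=\bar f/|f|^2,\qquad \tilde g=\bar g/|g|^2.$$
Then $|f|=|g|\ge1$ almost everywhere. The matrix $G=(g\ \ J\tilde g)(f\ \ J\tilde f)^{-1}$ is bounded, has determinant one, and maps $f$ to $g$. Corollary 3 gives $\ker T_G=(o_1,o_2)^TK_\theta$.

**Corollary 4.** *Suppose that $d$ is invertible in $\mathcal F$ and that $\ker T_G$ is of scalar type. Take any nonzero $\varphi\in\ker T_G$. Let $\alpha$ and $\beta$ be the inner divisors of $\varphi$ and $\overline{G\varphi}$, and let $w$ be outer with $|w|=|\varphi|+|G\varphi|$. Then $\varphi/(\alpha w)\in(H_\infty^+)^2$ and*
$$\ker T_G=\frac{\varphi}{\alpha w}\cdot\ker T_{\bar\alpha\bar\beta\bar w/w}.$$

**Proof.** By (F3), $w$ exists and $\varphi\neq0$ almost everywhere. Since the kernel is of scalar type, it is therefore contained in $\mathcal F\varphi$. Also $G\varphi\ne0$, because $d$ is invertible. Apply Proposition 2 with $f=\varphi/w$, $g=G\varphi/\bar w$ and $u=\bar w/w$. Here $f,\bar g\in(H_\infty^+)^2$ by (F3), their inner divisors are $\alpha$ and $\beta$, and $|f|+|g|=1$. ∎

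Theorem 3.16 of [CP] writes a scalar-type kernel as a fixed vector times a nearly $S^*$-invariant space, which is shown to be closed when $G$ is bounded. Hitt's theorem [H] then converts that space into a model space, which is not explicit in general. See also [O, §4] for the symbols attached to truncated Toeplitz operators.

Corollary 4 uses a different fixed vector. Its scalar factor is the kernel of an explicit bounded Toeplitz operator, so it is closed and nearly $S^*$-invariant even when $G$ is unbounded. Dividing a vector by its inner divisor and a scalar outer function is a device familiar from the thematic factorizations of Peller and Young [PY].
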